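\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Dist}{Dist}

\begin{document}

\title{Ackermannian distortion without the hydra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Brady, Dison and Riley that a finite--rank free subgroup of a hyperbolic group can be at least as distorted as any given Ackermann function. In our examples the subgroup can have any rank greater than one, and we determine its distortion exactly.

\medskip

\noindent \textbf{2020 Mathematics Subject Classification: 20F65, 20F67, 20F06, 20E06} \\
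\emph{Key words and phrases:} hyperbolic group, subgroup distortion, small cancellation, HNN extension, Ackermann's function
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

\subsection{Our result}
Free groups and hyperbolic groups both have simple large--scale geometry, yet the inclusion of the one in the other can distort distances enormously. Brady, Dison and Riley \cite{BDR} showed that the distortion can reach every level of Ackermann's hierarchy. Here we reprove this with different examples, for which the verification is brief. Their theorem is the case $r=k+18$ of the following.

\begin{thm} \label{Main}
Let $k \geq 1$ and $r \geq 2$. There exist a hyperbolic group $\Gamma_k$ and a free subgroup $\Lambda_k \leq \Gamma_k$ of rank $r$ such that $\Dist^{\Gamma_k}_{\Lambda_k} \succeq A_k$.
\end{thm}

The notation is as follows. Given groups $H \leq G$ with word metrics $d_H$ and $d_G$ coming from finite generating sets, the \emph{distortion} of $H$ in $G$ is
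$$\Dist^G_H(n) \ := \ \max \{ \, d_H(1,h) \mid h \in H, \ d_G(1,h) \leq n \, \}.$$
For functions $\N \to \N$, the relation $f \preceq g$ means that some integer $C>0$ satisfies $f(n) \leq Cg(Cn+C)+Cn+C$ for every $n$, and $f \simeq g$ means $f \preceq g \preceq f$. Changing the generating sets does not change the $\simeq$--class of $\Dist^G_H$.

\emph{Ackermann's functions}, normalised as in \cite{BDR}, are given for $k \geq 1$ and $n \geq 0$ by
$$A_1(n) = 2n, \qquad A_{k+1}(0) = 1, \qquad A_{k+1}(n+1) = A_k(A_{k+1}(n)).$$
Thus $A_{k+1}(n) = A_k^{(n)}(1)$, where the superscript denotes $n$--fold iteration. Each $A_k$ is increasing and satisfies $A_k(n) \geq 2n$. Indeed, if this holds for $A_k$, then $A_{k+1}(n+1) \geq 2A_{k+1}(n)$, so $A_{k+1}$ is increasing and $A_{k+1}(n) \geq 2^n \geq 2n$.

\subsection{Background}
Mitra \cite{Mitra} found free subgroups of hyperbolic groups whose distortion is a tower of exponentials of any fixed height, or of height about $\log n$. Barnard, Brady and Dani \cite{BBD} gave $\textup{CAT}(-1)$ versions. Dison and Riley \cite{DR} reached every $A_k$ with their \emph{hydra groups}, which are not hyperbolic, and the groups of \cite{BDR} are hyperbolic modifications of these. More recently, Dani and Riley have realised $\exp(n^{p/q})$, for integers $p>q>0$, by free subgroups \cite{DaR1}. They have also realised a very wide range of faster functions by normal subgroups that are finitely generated but not finitely presentable \cite{DaR2}.

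The proof in \cite{BDR} is the only earlier one of their theorem that we know. It translates between two presentations of one group. With the first, it examines the link in a $2$--complex and applies the Flat Plane Theorem. With the second, it proves the subgroup free by an induction involving the battle between Hercules and the hydra, and it bounds the distortion using the estimate from \cite{DR} for the duration of that battle. None of these steps is needed below. The groups of \cite{BDR} have the further merit of being free--by--cyclic. That is not part of the theorem, and we do not claim it for ours.

\subsection{An outline of our approach}
We begin with the free group on $a_1, \ldots, a_r$ and adjoin letters $t_1, t_2, \ldots$ subject to
$$t_i \, a_j \, t_i^{-1} \ = \ a_j \, t_{i-1} \, W_{ij} \, a_j.$$
Here $t_0$ is the empty word, and the $W_{ij}$ are long positive words on $a_1$ and $a_2$ whose lengths do not depend on $j$. Choosing the $W_{ij}$ to have little overlap makes this a small--cancellation presentation, so the group is hyperbolic. The same choice makes each $t_i$ the stable letter of an HNN extension, so the free group we began with survives as a subgroup.

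The distortion is seen on words $uv^{-1}$, where $u$ and $v$ are positive words on the $a_j$ of the same length $n$. Conjugating by $t_i$ inserts one $t_{i-1}$ for each letter of $u$ and one $t_{i-1}^{-1}$ for each letter of $v$. These pair off into $n$ nested conjugations by $t_{i-1}$, each applied to a word of the same form. So $t_i$ iterates the effect of $t_{i-1}$, just as $A_i$ iterates $A_{i-1}$.

Several ingredients come from earlier work. The closest construction is that of \cite[\S4]{BBD}, where stable letters act on a free group by positive words and one further stable letter conjugates that free group into the group generated by the previous ones. A chain of generators, each conjugating a fixed letter to its predecessor, occurs in the $\textup{CAT}(0)$ presentation of the hydra groups \cite{DR}. The $W_{ij}$ are equal--length variants of the words of Rips \cite{Rips}. Presentations that are at once small--cancellation and HNN were used by Wise \cite{Wise}, by Baker and Riley \cite{BR}, and in \cite{DaR1}. Our contribution is the form of the relations above, together with a class of words $uv^{-1}$ that every $t_i$ preserves.

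We quote only textbook results: Greendlinger's Lemma, the hyperbolicity of groups with a Dehn presentation, and the basic properties of HNN extensions.

\subsection{An upper bound on the distortion}
No matching upper bound is proved in \cite{BDR}. For our groups there is a short argument.

\begin{thm} \label{Exact}
The groups we construct for Theorem~\ref{Main} satisfy $\Dist^{\Gamma_k}_{\Lambda_k} \simeq A_k$.
\end{thm}

\subsection{The organisation of this article}
Section~\ref{examples} defines $\Gamma_k$ and $\Lambda_k$, and Section~\ref{hyperbolicity} shows that $\Gamma_k$ is hyperbolic. Section~\ref{freeness and distortion} treats the subgroup and finishes the proof of Theorem~\ref{Main}. Section~\ref{upper}, which is not needed for that theorem, proves Theorem~\ref{Exact}.

\section{Our examples} \label{examples}

We write $|w|$ for the length of a word $w$, and call $w$ \emph{positive} if it contains no inverse letters. Fix $r \geq 2$ and letters $a_1, \ldots, a_r$, and abbreviate $x := a_1$ and $y := a_2$. For $i \geq 1$ and $1 \leq j \leq r$, put $N_i := 20r(i+2)$ and
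$$W_{ij} \ := \ \prod_{p \, = \, 20(ri+j)}^{20(ri+j)+19} y \, x^p \, y^{N_i-p-1}.$$
We call the factors of this product \emph{blocks}. The formula matters only through the following two properties.
\begin{enumerate}
\item[(W1)] $W_{ij}$ consists of twenty blocks, each of length $N_i$, and $N_i > 12$.
\item[(W2)] Every block has the form $yx^py^q$ with $p \geq 3$ and $q \geq 1$, and no exponent $p$ is used twice in the whole family of words $W_{ij}$.
\end{enumerate}
(For (W2), note that $p \leq 20r(i+1)+19 < N_i - 1$ and that $ri+j$ determines $i$ and $j$.)

Take new letters $t_1, t_2, \ldots$, let $t_0$ denote the empty word, and set
$$U_{ij} \ := \ a_j \, t_{i-1} \, W_{ij} \, a_j.$$
For $k \geq 1$, our groups and their subgroups are
\begin{align*}
\Gamma_k \ & := \ \langle \, a_1, \ldots, a_r, \, t_1, \ldots, t_{k-1} \ \mid \ t_i a_j t_i^{-1} = U_{ij} \ \ (1 \leq i < k, \ 1 \leq j \leq r) \, \rangle, \\
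\Lambda_k \ & := \ \langle a_1, \ldots, a_r \rangle \ \leq \ \Gamma_k.
\end{align*}
In particular, $\Gamma_1 = \Lambda_1$ is the free group on $a_1, \ldots, a_r$. All distortion functions will be taken with respect to these generating sets.

\section{Hyperbolicity} \label{hyperbolicity}

The defining relations can be written as the cyclically reduced words
$$R_{ij} \ := \ t_i \, a_j^{-1} \, t_i^{-1} \, a_j \, t_{i-1} \, W_{ij} \, a_j.$$
By a \emph{relator} of $\Gamma_k$ we mean any cyclic permutation of a word $R_{ij}^{\pm 1}$ with $i<k$. Recall that the condition $C'(\lambda)$ holds when every common prefix of two distinct relators $R$ and $R'$ has length less than $\lambda |R|$.

A \emph{marker} is a word $(yx^py)^{\pm 1}$ with $p \geq 3$. It has \emph{level} $i$ when $p$ is the exponent of $x$ in a block of one of $W_{i1}, \ldots, W_{ir}$. By (W2), no marker has two levels.

\begin{lemma} \label{markers}
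If $s$ is a subword of a relator $R$ of $\Gamma_k$ and $|s| \geq |R|/8$, then $s$ contains a marker of level less than $k$.
\end{lemma}

\begin{proof}
After inverting if necessary, $R$ is a cyclic permutation of some $R_{ij}$ with $i<k$. The cyclic word $R_{ij}$ consists of twenty blocks and at most six other letters. A subword containing no whole block meets at most two blocks, so by (W1) its length is at most $2N_i+6 < 20N_i/8 \leq |R|/8$. Hence $s$ contains a whole block, and that block begins with a marker of level $i$.
\end{proof}

\begin{prop} \label{small cancellation}
The presentation of $\Gamma_k$ satisfies $C'(1/8)$.
\end{prop}

\begin{proof}
In the cyclic word $R_{ij}$, no letter $x^{\pm 1}$ outside $W_{ij}$ is adjacent to another $x^{\pm 1}$. So, by (W2), a given marker occurs in at most one position in all the cyclic words $R_{ij}^{\pm 1}$ together. Two relators with a common prefix that contains a marker are therefore equal. Now apply Lemma~\ref{markers}.
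\end{proof}

Greendlinger's Lemma \cite[Theorem~V.4.4]{LS} says that, over a $C'(\lambda)$ presentation with $\lambda \leq 1/6$, every non--empty reduced word representing the identity contains a subword $s$ of some relator $R$ with $|s| > (1-3\lambda)|R|$. In our case it gives the following.

\begin{cor} \label{Greendlinger}
A non--empty reduced word that represents $1$ in $\Gamma_k$ contains a subword $s$ of some relator $R$ with $|s| > 5|R|/8$.
\end{cor}

In particular, such a word contains more than half of a relator. So our finite presentation is a Dehn presentation, and therefore $\Gamma_k$ is hyperbolic \cite[Theorem~III.$\Gamma$.2.6]{BH}.

\section{Freeness and distortion} \label{freeness and distortion}

\subsection{A lower bound on distortion}

For $n \geq 1$, call a word \emph{balanced of height $n$} if it has the form $uv^{-1}$, where $u$ and $v$ are positive words of length $n$ on $a_1, \ldots, a_r$ whose last letters differ. Such a word is reduced and has length $2n$. We will use the following immediate observation.
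\begin{enumerate}
\item[$(\ast)$] If $w$ is balanced, and $u'$ and $v'$ are positive words on $a_1, \ldots, a_r$ of equal length, then $u' w (v')^{-1}$ is balanced and its height is at least that of $w$.
\end{enumerate}

\begin{lemma} \label{height}
Let $1 \leq i < k$, and let $w$ be balanced of height $n$. Then $t_i w t_i^{-1}$ equals in $\Gamma_k$ a balanced word of height at least $A_i(n)$.
\end{lemma}

\begin{proof}
We induct on $i$. Conjugation by $t_1$ replaces each $a_j$ by $a_j W_{1j} a_j$, which is a positive word of length $20N_1+2$ ending in $a_j$. So it takes $w$ to a balanced word of height $(20N_1+2)n \geq A_1(n)$.

For $i \geq 2$ we use a second induction, on $n$. Write $w = a_j w_0 a_l^{-1}$. Either $n=1$, in which case $w_0$ is empty and $j \neq l$, or $w_0$ is balanced of height $n-1$. The defining relations give
$$t_i w t_i^{-1} \ = \ a_j \, ( t_{i-1} \, z \, t_{i-1}^{-1} ) \, a_l^{-1}, \qquad \text{where} \quad z \ := \ (W_{ij} a_j) \, ( t_i w_0 t_i^{-1} ) \, (W_{il} a_l)^{-1}.$$
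As $|W_{ij}| = |W_{il}|$, the element $z$ equals a balanced word of some height $m \geq A_i(n-1)$. When $n=1$, this is because $j \neq l$ and $A_i(0)=1$. When $n>1$, it follows from the induction on $n$ and $(\ast)$. By the induction on $i$, the element $t_{i-1} z t_{i-1}^{-1}$ then equals a balanced word of height at least
$$A_{i-1}(m) \ \geq \ A_{i-1}(A_i(n-1)) \ = \ A_i(n).$$
By $(\ast)$, so does $t_i w t_i^{-1}$.
\end{proof}

The word $xy^{-1}$ is balanced of height $1$, and $A_{k-1}^{(n)}(1) = A_k(n)$. So $n$ applications of the lemma yield the following.

\begin{prop} \label{lower}
For $k \geq 2$ and $n \geq 0$, the word $t_{k-1}^n \, x y^{-1} \, t_{k-1}^{-n}$ equals in $\Gamma_k$ a reduced word on $a_1, \ldots, a_r$ of length at least $2A_k(n)$.
\end{prop}

\subsection{Freeness and rank}

The words $U_{k1}, \ldots, U_{kr}$ involve only generators of $\Gamma_k$. Let $M_k \leq \Gamma_k$ be the subgroup they generate.

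\begin{lemma} \label{products}
Let $w$ be a non--empty product of the words $U_{k1}^{\pm 1}, \ldots, U_{kr}^{\pm 1}$ in which no factor is followed by its inverse. Then, as a word on the generators of $\Gamma_k$, it is reduced and all its markers have level $k$. Moreover, $w \neq 1$ in $\Gamma_k$. So $U_{k1}, \ldots, U_{kr}$ is a free basis for $M_k$.
\end{lemma}

\begin{proof}
Each $U_{kj}$ is positive and begins and ends with $a_j$, so $w$ is reduced. The subwords $W_{kj}^{\pm 1}$ of $w$ begin and end with $y^{\pm 1}$, and each stretch of $w$ before, between or after them contains at most two letters $x^{\pm 1}$. So every marker in $w$ lies within some $W_{kj}^{\pm 1}$ and has level $k$. If $w$ represented $1$, then by Corollary~\ref{Greendlinger} and Lemma~\ref{markers} it would contain a marker of level less than $k$.
\end{proof}

\begin{prop} \label{freeness}
For every $k \geq 1$, the elements $a_1, \ldots, a_r$ form a free basis for $\Lambda_k$, and $\Gamma_{k+1}$ is an HNN extension of $\Gamma_k$ with stable letter $t_k$ conjugating $\Lambda_k$ to $M_k$.
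\end{prop}

\begin{proof}
The first assertion holds for $k=1$. Suppose it holds for $k$. By Lemma~\ref{products}, the map $a_j \mapsto U_{kj}$ defines an isomorphism $\Lambda_k \to M_k$, and our presentation of $\Gamma_{k+1}$ is that of the associated HNN extension. A group embeds in each of its HNN extensions \cite[Theorem~IV.2.1]{LS}, so the first assertion holds for $k+1$.
\end{proof}

\subsection{Conclusion} \label{conclusion}
The group $\Gamma_k$ is hyperbolic by Section~\ref{hyperbolicity}, and $\Lambda_k$ is free of rank $r$ by Proposition~\ref{freeness}. Reduced words on a free basis are geodesic, so for $k \geq 2$ Proposition~\ref{lower} gives
$$\Dist^{\Gamma_k}_{\Lambda_k}(2n+2) \ \geq \ 2A_k(n) \qquad \text{for all } n \geq 0.$$
Hence $\Dist^{\Gamma_k}_{\Lambda_k} \succeq A_k$. This also holds for $k=1$, since $A_1$ is linear. The proof of Theorem~\ref{Main} is complete. \qed

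\section{The upper bound} \label{upper}

We first show that $M_k$ is undistorted in $\Gamma_k$. This is an instance of a known fact about small--cancellation groups; see the lemma on strongly Dehn--reduced words in \cite{BR}, which is credited there to Kapovich, Short and Strebel. We include a proof for our case.

\begin{lemma} \label{geodesic}
Every word $w$ as in Lemma~\ref{products} is geodesic in $\Gamma_k$.
\end{lemma}

\begin{proof}
Let $v$ be a shortest word equal to $w$ in $\Gamma_k$, and suppose $v$ and $w$ are different words. Then $w^{-1}v$ freely reduces to a non--empty word $w_1^{-1}v_1$, where $w_1$ and $v_1$ are suffixes of $w$ and $v$. By Corollary~\ref{Greendlinger}, this contains a subword $s$ of a relator $R$ with $|s| > 5|R|/8$. By Lemmas~\ref{markers} and~\ref{products}, fewer than $|R|/8$ letters of $s$ lie in $w_1^{-1}$. So $v$ contains more than half of $R$ and can be shortened, a contradiction.
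\end{proof}

\begin{proof}[Proof of Theorem~\ref{Exact}]
Write $D_k := \Dist^{\Gamma_k}_{\Lambda_k}$. In view of Section~\ref{conclusion}, it suffices to find, for each $k$, an integer $c \geq 1$ with $D_k(n) \leq A_k(cn)$ for all $n \geq 1$. For $k=1$ take $c=1$.

Suppose we have such a $c$ for $k$, and let $L$ be the common length of $U_{k1}, \ldots, U_{kr}$. Choose an integer $e$ with $2^e \geq \max \{ c, L+1 \}$, and put $d := 2e+1$. Since $A_k$ is increasing and $A_k^{(e)}(m) \geq 2^e m$ for all $m$, we have
\begin{equation} \label{step}
\ell + L \, D_k(\ell) \ \leq \ (L+1) \, A_k(c\ell) \ \leq \ A_k^{(d)}(\ell) \qquad \text{for all } \ell \geq 1.
\end{equation}

Use Proposition~\ref{freeness} to regard $\Gamma_k$ as a subgroup of $\Gamma_{k+1}$, so that $\Lambda_{k+1} = \Lambda_k$. Let $w$ be a word of length at most $\ell$ on the generators of $\Gamma_{k+1}$ that represents an element of $\Lambda_k$. If $w$ contains $t_k^{\pm 1}$, then Britton's Lemma \cite[\S IV.2]{LS} provides a word $v$ on the generators of $\Gamma_k$ for which one of the following holds.
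\begin{enumerate}
\item $t_k v t_k^{-1}$ is a subword of $w$, and $v$ represents an element of $\Lambda_k$. Then $t_k v t_k^{-1}$ equals a product of at most $D_k(\ell)$ of the words $U_{kj}^{\pm 1}$.
\item $t_k^{-1} v t_k$ is a subword of $w$, and $v$ represents an element of $M_k$. By Lemma~\ref{geodesic}, $v$ equals a product of at most $|v|$ of the words $U_{kj}^{\pm 1}$. So $t_k^{-1} v t_k$ equals a word of length at most $|v|$ on $a_1, \ldots, a_r$.
\end{enumerate}
In either case, \eqref{step} shows that $w$ equals a word of length at most $A_k^{(d)}(\ell)$ with two fewer letters $t_k^{\pm 1}$. If instead $w$ contains no $t_k^{\pm 1}$, then it equals a word on $a_1, \ldots, a_r$ of length at most $D_k(\ell) \leq A_k^{(d)}(\ell)$.

Starting with $|w| \leq n$, where $n \geq 1$, we reach a word on $a_1, \ldots, a_r$ after at most $\lfloor n/2 \rfloor + 1 \leq n$ such steps. Since $n \leq A_k^{(n)}(1)$, it follows that
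$$D_{k+1}(n) \ \leq \ A_k^{(dn)}(n) \ \leq \ A_k^{(dn+n)}(1) \ = \ A_{k+1}((d+1)n),$$
which completes the induction.
\end{proof}

\end{document}
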